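\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question}{Question}
\newtheorem*{answer}{Answer}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\bs}{\mathbf s}
\newcommand{\nlen}{\widehat{\len}}
\newcommand{\str}{\mathsf{stretch}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Stretch laminations of long Dehn fillings by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rudd's theorems identifying stretch laminations in long hyperbolic Dehn fillings with unions of core curves. We construct a best Lipschitz circle valued map directly, by truncating an optimal map on the thick part between two explicit barriers near each tube. This also improves the factor $3$ in Rudd's dichotomy to the optimal factor $1$.
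\end{abstract}

\section{Introduction}

Let $M$ be a closed hyperbolic 3-manifold. A nonzero class $\rho\in H^1(M)$ determines a homotopy class of maps $M\to\R/\Z$, and the members with least Lipschitz constant are called \textbf{best Lipschitz}. For such a map $f$, let $\str(f)$ be the set where the local Lipschitz constant equals the global one. The intersection of these sets over all best Lipschitz maps in the class is a geodesic lamination $\Lambda_0(\rho)$. Its largest chain recurrent sublamination is the \textbf{cohomology stretch lamination} $\Lambda(\rho)$.

The general theory goes back to Thurston's stretch maps \cite{ThStretch}. It was developed by Fathi--Siconolfi \cite{FS}, Gu\'eritaud--Kassel \cite{GK} and Daskalopoulos--Uhlenbeck \cite{DU}, and was linked to horospherical orbit closures by Farre--Landesberg--Minsky \cite{FLM}. Rudd \cite{Rudd} found the first 3-dimensional examples in which $\Lambda(\rho)$ can be identified. They are long Dehn fillings, and the lamination is a union of filling cores. Han \cite{Han} has since applied these examples to the entropy of pseudo-Anosov maps.

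Rudd's proof, the only earlier one we know, follows the leaves. It takes a $C^1$ best Lipschitz map, approximates leaves by loops using chain recurrence, and cuts and shortens these loops inside Margulis tubes. The thick part is then controlled with harmonic forms and least area surfaces. But $\Lambda_0(\rho)$ is an intersection, so one well chosen map is enough to confine it.

\begin{question}
Can one write down a best Lipschitz map whose stretch set consists of core curves?
\end{question}

\begin{answer}
Yes, as soon as some core is stretched more than the thick part needs to be. Use a linear function of the axial coordinate on each thin tube and an optimal map on the thick part. The two can be joined with no increase in the Lipschitz constant.
\end{answer}

\subsection{Results}

For a compact connected Riemannian manifold $N$, possibly with boundary, the (dual) \textbf{stable norm} of $\rho\in H^1(N;\R)$ is
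\[
\norm{\rho}_N=\sup_\gamma\frac{\rho(\gamma)}{\len(\gamma)},
\]
where $\gamma$ runs over the nonconstant loops in $N$. For $\rho\in H^1(M)$ put $\norm{\rho}_0=\norm{\rho}_M$ and $\norm{\rho}_\mu=\norm{\rho}_{M_{\ge\mu}}$. Here $M_{\ge\mu}$ is the thick part, where the injectivity radius is at least $\mu/2$.

Let $W$ be a cusped hyperbolic 3-manifold. A \textbf{complete slope} $\bs=(s_j)$ consists of one slope on each cusp. Let $\ell_j$ be the length of $s_j$ on a cusp torus rescaled to have area one. The \textbf{total normalized length} is $\nlen(\bs)=(\sum_j\ell_j^{-2})^{-1/2}$, so $\ell_j\ge\nlen(\bs)$ for every $j$. We write $c_j$ for the core geodesics of the filling $W(\bs)$. A class $\rho\in H^1(W)$ is \textbf{compatible} with $\bs$ if it vanishes on every $s_j$. It then extends uniquely to a class $\rho_\bs\in H^1(W(\bs))$.

The four theorems below contain Theorems 1.1--1.4 of \cite{Rudd}, in the same order. The first is the main one.

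\begin{thm}\label{thm:main}
Let $W$ be a cusped hyperbolic 3-manifold. For every sufficiently small Margulis constant $\mu$ there is $L>0$ with the following property. If $\rho\ne0$ is compatible with a complete slope $\bs$ and $\nlen(\bs)>L$, then
\[
\norm{\rho_\bs}_0=\max\Big\{\norm{\rho_\bs}_\mu,\ \max_j\frac{|\rho_\bs(c_j)|}{\len(c_j)}\Big\}.
\]
Moreover, either $\norm{\rho_\bs}_0=\norm{\rho_\bs}_\mu$, or $\Lambda(\rho_\bs)=\Lambda_0(\rho_\bs)$ is the union of the cores that maximize $|\rho_\bs(c_j)|/\len(c_j)$.
\end{thm}

In particular one may take $\mu<\min\{\sys(W)/4,\log(3)/1.2\}$, as in \cite{Rudd}. There the first alternative is $\norm{\rho_\bs}_0\le3\norm{\rho_\bs}_\mu$.

The thick stable norm is bounded by the Thurston norm $\norm{\cdot}_{Th}$ of $W$.

\begin{thm}\label{thm:thurston}
For every cusped hyperbolic 3-manifold $W$ and Margulis constant $\mu$ there are $C,L>0$ such that $\norm{\rho_\bs}_\mu\le C\norm{\rho}_{Th}$ whenever $\rho$ is compatible with $\bs$ and $\nlen(\bs)>L$.
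\end{thm}

Call $\rho$ a \textbf{$0$-surgery class} if it is dual to an incompressible surface with exactly one boundary curve on each cusp torus, these curves being essential. They form the \textbf{boundary slope} $\bs$. The class is compatible with $\bs$, and $|\rho_\bs(c_j)|=1$ for all $j$.

\begin{thm}\label{thm:criterion}
For every cusped hyperbolic 3-manifold $W$ there are $\delta,L>0$ such that, if $\rho$ is compatible with $\bs$, $\nlen(\bs)>L$, and
\[
\norm{\rho}_{Th}<\delta\max_j|\rho_\bs(c_j)|\,\ell_j^2,
\]
then $\Lambda(\rho_\bs)$ is a union of cores. In particular, let $\rho_i$ be $0$-surgery classes with boundary slopes $\bs_i$, and suppose that
\begin{equation}\label{eq:littleo}
\nlen(\bs_i)\to\infty\qquad\text{and}\qquad\norm{\rho_i}_{Th}=o\big(\nlen(\bs_i)^2\big).
\end{equation}
Then for all large $i$ the stretch lamination of the extension of $\rho_i$ is the union of the shortest cores of $W(\bs_i)$.
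\end{thm}

\begin{thm}\label{thm:fibered}
There is a 2-cusped hyperbolic 3-manifold $W$ with an infinite sequence of fibered $0$-surgery classes satisfying \eqref{eq:littleo}, such that each extended class is fibered and has the union of both cores as its stretch lamination.
\end{thm}

The geometric inputs to Theorems \ref{thm:main}--\ref{thm:criterion} are the Margulis lemma, the hyperbolic Dehn surgery theorem in its bi-Lipschitz form, and the nondegeneracy of the Thurston norm. The second of these is also used in \cite{Rudd}, in an effective version. We use no result of \cite{Rudd} and no existence, regularity or structure theorem for best Lipschitz maps.

The plan of comparing the cores with the thick part is Rudd's, as is the use of the Brock--Dunfield manifold \cite{BD} in Theorem \ref{thm:fibered}. Detecting minimizing geodesics with closed forms that are standard on tubes is familiar from Hedlund metrics \cite{Bangert,Jotz}, and the form $dz$ on a Margulis tube is used for an $L^2$ estimate in \cite[Lemma 6.1]{BD}. Taking maxima and minima with barriers is a standard device for Lipschitz functions. Our contribution is the barrier in Theorem \ref{thm:tubes}, which glues without loss.

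\subsection*{Notation}
Manifolds are connected and oriented, and hyperbolic manifolds have finite volume. Cohomology is integral unless stated otherwise. Paths are piecewise smooth. The diameter of a torus is always measured in its own flat metric.

\subsection*{Overview of paper}
Section \ref{sec:fill} collects the geometry of long fillings. Section \ref{sec:norms} treats stable norms and proves Theorem \ref{thm:thurston}. Section \ref{sec:tubes} constructs the map. Section \ref{sec:families} deduces the remaining theorems.

\section{Tubes, collars, and long fillings}\label{sec:fill}

A tube about a closed geodesic $c$ has cylindrical coordinates in which the metric is
\[
dr^2+\sinh^2(r)\,d\theta^2+\cosh^2(r)\,dz^2 .
\]
The form $dz$ and the vector field $\partial_z$ are defined on the whole tube. The form $dz$ is closed, is orthogonal to $dr$, has norm $1/\cosh r$, and has period $\len(c)$ on $c$. The flat torus $T_r$ at radius $r$ has a meridian of length $2\pi\sinh r$ and has area $2\pi\len(c)\sinh r\cosh r$.

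By the Margulis lemma, if $\mu$ is a Margulis constant then the $\mu$-thin part of a hyperbolic 3-manifold is a disjoint union of embedded tubes and cusps. We use the following standard form of Thurston's Dehn surgery theorem \cite[\S\S5.8, 5.11]{ThNotes}, \cite[Chapter E]{BP}. For the bi-Lipschitz statement see also \cite[Theorem 1.3]{BB}, \cite[Theorem 1.2]{Magid} and \cite[Theorem 2.7]{CF}.

\begin{thm}[Hyperbolic Dehn surgery]\label{thm:fill}
Let $W$ be a cusped hyperbolic 3-manifold and let $\mu>0$ be sufficiently small. There is $L>0$ such that the following holds when $\nlen(\bs)>L$. The filling $M=W(\bs)$ is hyperbolic, its cores are isotopic to geodesics $c_j$, and its $\mu$-thin part is a disjoint union of tubes $\cT_j$ about the $c_j$. There is a $2$-bi-Lipschitz diffeomorphism $\Phi:W_{\ge\mu}\to M_{\ge\mu}$ that takes $s_j$ to the meridian of $\cT_j$ and is homotopic in $M$ to the inclusion.
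\end{thm}

Let $R_j$ be the radius of $\cT_j$. The next lemma is a crude substitute for the Neumann--Zagier asymptotics \cite{NZ}. The comparison of meridian length with area is well known; see for instance \cite{HK}.

\begin{lem}\label{lem:core}
In Theorem \ref{thm:fill} we have $1/\len(c_j)\ge\ell_j^2/32\pi$. After increasing $L$, we also have $R_j\ge1$.
\end{lem}

\begin{proof}
Let $A_j$ be the area of the $j$th boundary torus of $W_{\ge\mu}$. The slope $s_j$ has length $\ell_j\sqrt{A_j}$ on this torus. Since $\Phi$ changes lengths by a factor of at most $2$ and areas by a factor of at most $4$,
\[
\ell_j\sqrt{A_j}\le4\pi\sinh R_j,\qquad A_j\ge\frac\pi2\len(c_j)\sinh R_j\cosh R_j .
\]
Hence $\ell_j^2\le32\pi\tanh(R_j)/\len(c_j)$. The first inequality also gives $R_j\ge1$ for large $L$, because $\ell_j>L$ and $A_j$ does not depend on $\bs$.
\end{proof}

Call a finite family of tubes $\cT_j$ of radii $R_j>0$ \textbf{collared} if there are $w_j>0$ such that the concentric closed tubes $\cT_j^+$ of radii $R_j+w_j$ are embedded and disjoint, and
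\begin{equation}\label{eq:collar}
\diam(\partial\cT_j^+)\le\log\cosh w_j .
\end{equation}

\begin{lem}\label{lem:collar}
If $\mu$ is small enough in terms of $W$, and $L$ is large enough in terms of $W$ and $\mu$, then the tubes of Theorem \ref{thm:fill} are collared.
\end{lem}

\begin{proof}
Fix a Margulis constant $\varepsilon\le1$ and put $w=\varepsilon/4$. The boundary tori of $W_{\ge\mu}$ shrink as $\mu\to0$. So we may assume that $\mu<\varepsilon/2$ and that these tori have diameter at most $\frac14\log\cosh w$. Applying $\Phi$ gives $\diam(\partial\cT_j)\le\frac12\log\cosh w$.

The injectivity radius is a $1$-Lipschitz function. It equals $\mu/2$ on $\partial\cT_j$, and it equals $\varepsilon/2$ on the boundary of the $\varepsilon$-thin tube about $c_j$. That tube therefore has radius at least $R_j+(\varepsilon-\mu)/2>R_j+w$. So the tubes $\cT_j^+$ of radii $R_j+w$ are embedded and disjoint.

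Finally, take $L$ so that $R_j\ge1$. Radial projection $\partial\cT_j\to\partial\cT_j^+$ expands lengths by a factor of at most
\[
\frac{\sinh(R_j+w)}{\sinh R_j}=\cosh w+\coth R_j\,\sinh w<2,
\]
which gives \eqref{eq:collar} with $w_j=w$.
\end{proof}

\section{Stable norms}\label{sec:norms}

If a smooth closed form $\omega$ represents $\rho$ on a compact manifold $N$, then $\norm{\rho}_N\le\sup|\omega|$. Thus $\norm{\cdot}_N$ is finite, and it is clearly a seminorm on $H^1(N;\R)$. This is enough for the comparison with the Thurston norm.

\begin{proof}[Proof of Theorem \ref{thm:thurston}]
Decreasing $\mu$ enlarges the thick part and so cannot decrease $\norm{\rho_\bs}_\mu$. We may therefore assume that Theorem \ref{thm:fill} applies. Pulling loops back by $\Phi$ gives $\norm{\rho_\bs}_\mu\le2\norm{\rho}_{W_{\ge\mu}}$. The right side is a seminorm on the finite dimensional space $H^1(W;\R)$, and it does not depend on $\bs$. The Thurston norm is a norm on this space, since $W$ has no essential sphere, disk, annulus or torus \cite[Theorem 1]{ThNorm}. Any seminorm on a finite dimensional space is bounded by a multiple of any norm.
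\end{proof}

We also need the classical fact that the stable norm is attained by a Lipschitz representative \cite{Federer}. The proof is the infimum formula familiar from Lipschitz extension \cite{McShane} and weak KAM theory \cite{FS}.

\begin{lem}\label{lem:potential}
Let $\omega$ be a smooth closed form representing $\rho$ on a compact Riemannian manifold $N$, and let $K=\norm{\rho}_N$. There is a Lipschitz function $h:N\to\R$ such that, for every path $\alpha$ in $N$ from $x$ to $y$,
\begin{equation}\label{eq:potential}
\Big|\int_\alpha\omega+h(y)-h(x)\Big|\le K\len(\alpha).
\end{equation}
In particular $|\omega+dh|\le K$ almost everywhere.
\end{lem}

\begin{proof}
Put $e(\alpha)=K\len(\alpha)-\int_\alpha\omega$. This is additive under concatenation and nonnegative on loops. Fix $p\in N$, and let $h(x)$ be the infimum of $e$ over all paths from $p$ to $x$. It is finite, since $h(x)\ge-e(\beta)$ for any path $\beta$ from $x$ back to $p$. Concatenation gives $h(y)\le h(x)+e(\alpha)$. Applying this to $\alpha$ and to its reverse gives \eqref{eq:potential}. Since $\omega$ is bounded, \eqref{eq:potential} shows that $h$ is Lipschitz.
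\end{proof}

\section{Stretch laminations near collared tubes}\label{sec:tubes}

We use two elementary facts about Lipschitz functions. First, the Lipschitz constant of $f$, on $M$ or on a convex ball, is the essential supremum of $|df|$ there. Second, two Lipschitz functions have the same derivative almost everywhere on the set where they agree.

\begin{thm}\label{thm:tubes}
Let $M$ be a closed hyperbolic 3-manifold with a nonempty collared family of tubes $\cT_j$ about geodesics $c_j$. Let $N$ be the complement of their interiors. For $\rho\in H^1(M)$ put
\[
K=\norm{\rho}_N,\qquad a_j=\frac{\rho(c_j)}{\len(c_j)},\qquad A=\max_j|a_j| .
\]
Then $\norm{\rho}_0=\max\{K,A\}$. If $A>K$, then $\Lambda(\rho)=\Lambda_0(\rho)$ is the union of the $c_j$ with $|a_j|=A$.
\end{thm}

\begin{proof}
The form $a_j\,dz$ represents $\rho$ on the solid torus $\cT_j^+$. So we can choose a smooth representative $\omega$ of $\rho$ that equals $a_j\,dz$ on each $\cT_j^+$. Write $\omega=df_0$ with $f_0:M\to\R/\Z$, and let $h:N\to\R$ be given by Lemma \ref{lem:potential}. We modify and extend $h$ one tube at a time, dropping the index $j$.

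\medskip\noindent\emph{The barrier.}
Apply \eqref{eq:potential} to a flow line of $\partial_z$ in $T_R$, run for time $t$. It has length $t\cosh R$, and $\omega$ integrates to $at$ along it. Since $h$ is bounded, letting $t\to\infty$ gives
\begin{equation}\label{eq:slope}
|a|\le K\cosh R .
\end{equation}
On the collar $R\le r\le R+w$ define
\[
\varphi=K\log\cosh(r-R).
\]
By \eqref{eq:slope} and the inequality $\cosh r\ge\cosh R\,\cosh(r-R)$,
\begin{equation}\label{eq:barrier}
|\omega\pm d\varphi|^2=\frac{a^2}{\cosh^2r}+K^2\tanh^2(r-R)
\le\frac{K^2}{\cosh^2(r-R)}+K^2\tanh^2(r-R)=K^2 .
\end{equation}

\medskip\noindent\emph{The truncation.}
On the outer torus $T_{R+w}$ we have $|\omega|\le K$ by \eqref{eq:slope}. So \eqref{eq:potential} shows that $h$ is $2K$-Lipschitz for the flat metric on this torus. Let $b$ be the midpoint of the interval $h(T_{R+w})$. Then \eqref{eq:collar} gives
\begin{equation}\label{eq:outer}
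|h-b|\le K\diam(T_{R+w})\le K\log\cosh w=\varphi\qquad\text{on }T_{R+w}.
\end{equation}
Define $\hat h=h$ outside the enlarged tubes, and in each enlarged tube set
\[
\hat h=\begin{cases}
\max\{\,b-\varphi,\ \min\{h,\ b+\varphi\}\}, & R\le r\le R+w,\\
b, & r\le R.
\end{cases}
\]
The formulas agree on $T_{R+w}$ by \eqref{eq:outer}, and on $T_R$ because $\varphi$ vanishes there. Hence $\hat h$ is a Lipschitz function on $M$, and $f=f_0+\hat h$ is a map $M\to\R/\Z$ in the class $\rho$.

At almost every point of a collar, $d\hat h$ is one of $dh$, $d\varphi$ and $-d\varphi$. So Lemma \ref{lem:potential} and \eqref{eq:barrier} give
\begin{equation}\label{eq:df}
|df|\le K\ \text{ almost everywhere on }N,\qquad |df|=\frac{|a_j|}{\cosh r}\ \text{ inside }\cT_j .
\end{equation}

\medskip\noindent\emph{The stretch set.}
A Lipschitz map $g$ in the class $\rho$ has degree $\rho(\gamma)$ on each loop $\gamma$, so $\Lip(g)\ge\norm{\rho}_0$. By \eqref{eq:df} and the definition of the stable norm,
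\[
\Lip(f)\le\max\{K,A\}\le\norm{\rho}_0\le\Lip(f).
\]
Thus all three numbers are equal, and $f$ is best Lipschitz.

Now suppose $A>K$, and let $\Gamma$ be the union of the $c_j$ with $|a_j|=A$. By \eqref{eq:df}, every point outside $\Gamma$ has a neighborhood on which the essential supremum of $|df|$ is less than $A$. Hence $\Lambda_0(\rho)\subset\str(f)\subset\Gamma$.

Conversely, let $g$ be any best Lipschitz map and let $c_j\subset\Gamma$. Then $g$ is $A$-Lipschitz and its degree on $c_j$ is $\pm A\len(c_j)$. So $g$ has speed exactly $A$ all along $c_j$, and $c_j\subset\str(g)$. Therefore $\Lambda_0(\rho)=\Gamma$. A union of closed leaves is chain recurrent, so $\Lambda(\rho)=\Gamma$ as well.
\end{proof}

\section{Applications to surgery families}\label{sec:families}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\mu$ and $L$ as in Lemma \ref{lem:collar}. Apply Theorem \ref{thm:tubes} to the class $\rho_\bs$ and the $\mu$-thin tubes of $W(\bs)$. Here $N=W(\bs)_{\ge\mu}$, so $K=\norm{\rho_\bs}_\mu$. If $A\le K$ we get the first alternative, and if $A>K$ we get the second.
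\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Fix $\mu$ as in Theorem \ref{thm:main}, and let $C$ be the constant of Theorem \ref{thm:thurston}. Take $L$ large enough for both theorems and for Lemma \ref{lem:core}, and put $\delta=1/(32\pi C)$. Then
\[
\norm{\rho_\bs}_\mu\le C\norm{\rho}_{Th}<\max_j\frac{|\rho_\bs(c_j)|\,\ell_j^2}{32\pi}\le\max_j\frac{|\rho_\bs(c_j)|}{\len(c_j)}\le\norm{\rho_\bs}_0 .
\]
So the second alternative of Theorem \ref{thm:main} holds. For a $0$-surgery class we have $|\rho_\bs(c_j)|=1$ and $\ell_j\ge\nlen(\bs)$. Hence \eqref{eq:littleo} implies the hypothesis for large $i$, and the maximizing cores are the shortest ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
Let $W$ be the exterior of the link $L14n21792$. Brock and Dunfield \cite[\S6]{BD} show that it has the following properties.
\begin{itemize}
\item $W$ is hyperbolic with two cusps and fibers over the circle.
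\item The inclusion of either cusp torus induces an isomorphism on $H_1(\,\cdot\,;\Z)$.
\item An involution of $W$ exchanges the cusps and acts trivially on $H_1(W;\Z)$.
\end{itemize}
The fibered classes are the nonzero integral points of an open cone in $H^1(W;\R)\cong\R^2$ \cite{ThNorm}. So there is a sequence of distinct primitive fibered classes $\rho_i$, and necessarily $\norm{\rho_i}_{Th}\to\infty$.

Each $\rho_i$ restricts to a primitive class on each cusp torus, so its fiber meets that torus in a single curve. Thus $\rho_i$ is a $0$-surgery class. Let $\bs_i$ be its boundary slope. The fibration extends to $W(\bs_i)$ by meridian disks.

On a flat torus of area one, the parallel 1-form representing a primitive class has norm equal to the length of the slope in its kernel. Restriction to either cusp torus is an isomorphism on $H^1(\,\cdot\,;\R)$. So, by equivalence of norms, both normalized lengths of $\bs_i$ are comparable to $\norm{\rho_i}_{Th}$, with constants independent of $i$. The same is then true of $\nlen(\bs_i)$, and \eqref{eq:littleo} follows. By Theorem \ref{thm:criterion}, after discarding finitely many terms, the stretch lamination is the union of the shortest cores.

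The involution preserves $\rho_i$ and therefore exchanges the two slopes of $\bs_i$. It extends to a homeomorphism of $W(\bs_i)$ exchanging the cores. By Mostow rigidity the two core geodesics have the same length, so both belong to the lamination.
\end{proof}

\begin{thebibliography}{FLM23}\small

\bibitem[Ban90]{Bangert} V. Bangert, \emph{Minimal geodesics}, Ergodic Theory Dynam. Systems 10 (1990), 263--286.

\bibitem[BP92]{BP} R. Benedetti and C. Petronio, \emph{Lectures on hyperbolic geometry}, Springer, 1992.

\bibitem[BB04]{BB} J. Brock and K. Bromberg, \emph{On the density of geometrically finite Kleinian groups}, Acta Math. 192 (2004), 33--93.

\bibitem[BD17]{BD} J. Brock and N. Dunfield, \emph{Norms on the cohomology of hyperbolic 3-manifolds}, Invent. Math. 210 (2017), 531--558.

\bibitem[CF19]{CF} D. Cooper and D. Futer, \emph{Ubiquitous quasi-Fuchsian surfaces in cusped hyperbolic 3-manifolds}, Geom. Topol. 23 (2019), 241--298.

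\bibitem[DU24]{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{Transverse measures and best Lipschitz and least gradient maps}, J. Differential Geom. 127 (2024).

\bibitem[FLM23]{FLM} J. Farre, O. Landesberg and Y. Minsky, \emph{Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.

\bibitem[FS04]{FS} A. Fathi and A. Siconolfi, \emph{Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. 155 (2004), 363--388.

\bibitem[Fed74]{Federer} H. Federer, \emph{Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974), 351--407.

\bibitem[GK17]{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840.

\bibitem[Han23]{Han} X. H. Han, \emph{Thurston norms, $L^2$-norms, geodesic laminations, and Lipschitz maps}, arXiv:2310.18093.

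\bibitem[HK05]{HK} C. Hodgson and S. Kerckhoff, \emph{Universal bounds for hyperbolic Dehn surgery}, Ann. of Math. 162 (2005), 367--421.

\bibitem[Jot08]{Jotz} M. Jotz, \emph{Hedlund metrics and the stable norm}, arXiv:0806.3499.

\bibitem[Mag12]{Magid} A. Magid, \emph{Deformation spaces of Kleinian surface groups are not locally connected}, Geom. Topol. 16 (2012), 1247--1320.

\bibitem[McS34]{McShane} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem[NZ85]{NZ} W. Neumann and D. Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985), 307--332.

\bibitem[Rud23]{Rudd} C. G. Rudd, \emph{Stretch laminations and hyperbolic Dehn surgery}, arXiv:2308.16850.

\bibitem[Thu79]{ThNotes} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Thu86]{ThNorm} W. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

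\bibitem[Thu98]{ThStretch} W. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}
\end{document}
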